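# Quickest pair-visibility by a scan of the shortest path map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two people in a simple n-gon want to travel as little as possible until they see each other. Ahn, Oh, Schlipf, Stehn and Strash showed that both the sum and the maximum of the two travel distances can be minimized in O(n) time. We give a simpler proof. As a tangent line rolls along the shortest path between the two people, the nearest points on it visit the cells of the shortest path maps in boundary order, separately for left and right turns. A pointer that only moves forward therefore finds all these points. Their optimality follows from the connectedness of an interval. No general position assumption is needed.

## 1. Introduction

Let P be a closed simple polygon with n vertices. Two points *see* each other if the segment joining them lies in P. Write π(a,b) for the shortest path in P from a to b, and $d_a(b)$ for its length.

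**Theorem** (Ahn et al. [1, Theorem 1]). *Given P and s,t ∈ P, one can compute in O(n) time a pair of points p,q that see each other and minimize $d_s(p)+d_t(q)$. The same holds for $\max\{d_s(p),d_t(q)\}$.*

As in [1], we compute with real numbers and solve algebraic problems of constant size and degree in constant time.

**Previous work.** For polygons with holes, Wynters and Mitchell [8] solved the min-sum problem in O(nm) time, where m is the size of the visibility graph, and the min-max problem in O(n³ log n) time. The linear bound for simple polygons is due to [1], and I know of no other proof of it. That paper also gives a data structure for min-max queries, which is not treated here.

The proof in [1] first uses perturbations and a case analysis to show that some optimal line of sight is tangent to π(s,t). It then rotates the tangent through three kinds of events. Its hardest part concerns the "bend events". It maintains the shortest path from s to the moving line, classifies the ways this path gains and loses vertices, and proves that a lost vertex never returns.

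**What is new.** The contribution is the proof. From [1] we keep the rotating tangent, the use of shortest path maps to find its endpoints, and the final constant-size optimizations. The two main arguments are replaced.

* The bend-event analysis [1, Lemmas 3–5] is replaced by one monotonicity statement (Lemma 3) and one loop over a fixed list of triangles. No path is maintained, and changes of a path are never classified or counted.
* The tangency argument [1, Lemma 1] is replaced by the fact that two nonempty closed sets covering an interval must meet. This treats both objectives at once. It also lets us ignore degenerate positions of the tangent in the geometric lemmas.

## 2. Standard tools

We use three classical facts about shortest paths in a simple polygon.

**(F1) Uniqueness** [4,5]. Shortest paths are unique and polygonal, and they turn only at reflex vertices. A locally shortest path is shortest. By uniqueness, a shortest path meets any segment contained in P in a connected set.

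**(F2) Convexity** [7, Lemma 1]. Along any shortest path, $d_a$ is a convex function of arc length.

**(F3) Shortest path maps** [2,3]. For a ∈ P, one can compute in O(n) time a collection $M_a$ of O(n) closed triangles, called *cells*, with disjoint interiors and union P. Each cell has an *apex* u, which is a or a vertex of P, and an opposite side, its *base*. The bases subdivide ∂P and are listed in boundary order. For z in the cell, π(a,z) is π(a,u) followed by the segment uz. The shortest path tree and the distances $d_a(u)$ are computed too. We keep flat cells, whose base is collinear with the apex, so that the bases cover all of ∂P.

For z ≠ s, let σ(z) be the unit direction in which π(s,z) arrives at z. On a cell of $M_s$ with apex u,

$$d_s(z)=d_s(u)+|z-u|,\qquad\text{with gradient }\sigma(z)\text{ when }z\ne u. \tag{1}$$

So if z is neither s nor a vertex, all cells containing z give the same gradient. Formula (1) also shows that $d_s$ is not constant on any segment of positive length. By (F2), it therefore has a unique minimizer on each segment in P. The same remarks apply to $d_t$.

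Testing optimality on a chord locally, by means of (F2), is an idea from [7]. Lubiw and Naredla [6] use it for another visibility problem.

## 3. The rolling tangent

If s sees t, return (s,t). Otherwise let π(s,t) = (v₀,…,v_k), where the path turns at $v_i$ by an angle $\alpha_i\in(0^\circ,180^\circ)$ for 0 < i < k. Put θ₀ = 0, $\theta_i=\alpha_1+\dots+\alpha_i$ and $\Theta=\theta_{k-1}$.

For $\theta\in[\theta_{i-1},\theta_i]$, the *pivot* is $v=v_i$, and we put $\varphi=\theta-\theta_{i-1}$. Let δ be the direction σ(v) rotated by φ in the sense of the turn at v. Let L(θ) be the line through v with direction δ. When θ belongs to two pivots, both define the same line, namely the line through the path edge joining them.

Call θ *regular* if L(θ) contains neither s, nor t, nor any vertex of P other than its pivot. All but finitely many θ ∈ [0,Θ] are regular, and no $\theta_i$ is.

For regular θ, shoot rays from v in the directions −δ and δ until they hit ∂P. This gives a backward chord c = c(θ) = vx and a forward chord c̃ = c̃(θ). For a left turn, the directions at v, measured counterclockwise from σ(v), are as follows. A right turn is the mirror image.

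| c̃ | edge to $v_{i+1}$ | exterior of P | edge to $v_{i-1}$ | c |
|---|---|---|---|---|
| φ | $\alpha_i$ | within $[\alpha_i,180^\circ]$ | 180° | 180° + φ |

Here $0<\varphi<\alpha_i$. The exterior lies where stated because π(s,t) cannot be shortened at v.

By (F1), π(s,t) meets c ∪ c̃ only at v. The two chords therefore cut P into three closed parts: a part S containing s and bounded by c, a part T containing t and bounded by c̃, and a middle part. The parts S and T adjoin their chords from the same side of L(θ), which we call the *inner side*. Let F = F(θ) be the union of T and the middle part. Thus F is the part of P beyond c, as seen from s.

**Lemma 1.** *Let θ be regular.*

*(a) If a sees b, then π(s,a) meets c or π(t,b) meets c̃.*

*(b) For z ∈ c∖{v}, the path π(z,t) runs straight to v and turns there.*

*(c) If θ′ > θ is regular, then c(θ′)∖{v} ⊂ F∖c.*

*Proof.* (a) Otherwise a ∈ S∖c and b ∈ T∖c̃. The segment from a to b must then meet c, and it first reaches c from within S∖c. Hence a lies strictly on the inner side of L(θ). By symmetry so does b. But then ab cannot meet L(θ), a contradiction.

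(b) The segment zv followed by π(v,t) makes the angle $180^\circ+\alpha_i-\varphi>180^\circ$ inside P at v. It is locally shortest, and hence shortest.

(c) If the pivots agree, c(θ′) leaves v into the middle part and does not meet c again. Otherwise the later pivot lies in F∖c, so it suffices to show that the chords are disjoint. By regularity, neither contains the other's pivot. From any other common point, the shortest path to t would have two different first turns, by (b). ∎

## 4. The nearest point moves through the cells in order

For regular θ, let p(θ) be the minimizer of $d_s$ on c(θ). All cells in this section belong to $M_s$.

**Lemma 2.** *Let θ be regular.*

*(a) We have p(θ) = v if and only if φ ≥ 90°.*

*(b) Suppose φ < 90°. A cell Δ with apex u contains p(θ) if and only if it passes the following test:*

> *the point of c(θ) nearest to u in the Euclidean metric lies in Δ∖{v}.*

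*In that case this point is p(θ).*

*Proof.* (a) Some cell contains an initial piece of c at v. Its apex is not v, since a path that arrives along $v_{i-1}v$ and leaves along c makes the angle φ < 180° inside P and can be shortened. By (1), the derivative of $d_s$ at v in direction −δ is −cos φ. By convexity, v is the minimizer exactly when this is nonnegative.

(b) The functions $d_s$ and |· − u| are convex on c. By (1) and regularity, they have the same derivative at any z ∈ (c ∩ Δ)∖{v}. So such a point z minimizes one of them if and only if it minimizes the other. By (a), p(θ) ≠ v, and the claim follows. ∎

Extend the first edge of π(s,t) backwards from s to the first boundary point o, taking o = s if s ∈ ∂P. The extended path is still shortest, so it meets each c(θ) only at the pivot. Hence o lies in no F(θ). Split a base at o if necessary, and number the cells Δ₁,…,Δ_N by the counterclockwise order of their bases, starting from o.

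Let Λ be the set of regular θ for which φ < 90° and the pivot is a left turn.

**Lemma 3.** *There is a nondecreasing function j: Λ → {1,…,N} with $p(\theta)\in\Delta_{j(\theta)}$.*

*Proof.* For each θ ∈ Λ we choose a cell $\Delta_{j(\theta)}$ containing p = p(θ), and a point y of its base such that π(s,y) passes through p.

* If p is the endpoint x of c, put y = x and take a cell whose base contains x.
* Otherwise p is interior to c. Take any cell containing p, and extend the segment from its apex to p until it reaches the base at y.

Let θ < θ′ lie in Λ, and mark the objects belonging to θ′ with primes. It suffices to show that y′ comes strictly after y, counterclockwise from o.

By Lemma 1(c), p′ ∈ F∖c. So π(s,y′) meets c before reaching p′, and by (F1) it does not meet c afterwards. Let z be its last point on c. Then π(z,y′) ⊂ F and y′ ∉ c.

Since v is a left turn, F ∩ ∂P is the counterclockwise arc from x to v. This arc contains y′ and avoids o. If p = x, then y is the first point of the arc and we are done.

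So let p be interior to c. By minimality, ⟨σ(p),δ⟩ = 0. Thus π(s,y) crosses c at a right angle at p and meets c nowhere else. Its final segment py lies in F.

*Claim: z lies on the segment pv, and z ≠ p.*

This is clear if z = v, so assume z ≠ v. Consider the convex function $d_t$ along π(s,p′). By Lemma 1(b), the gradient of $d_t$ is −δ at z and −δ′ at p′. Its slopes on arrival at z and at p′ are therefore

$$-\langle\sigma(z),\delta\rangle\qquad\text{and}\qquad-\langle\sigma(p'),\delta'\rangle .$$

The second slope is at most 0, because moving from p′ towards v′, in direction δ′, cannot decrease $d_s$. The first slope is then negative, since otherwise convexity would make $d_t$ constant between z and p′. Hence

$$\langle\sigma(z),\delta\rangle>0=\langle\sigma(p),\delta\rangle .$$

These are the slopes at z and p of the convex function $d_s$ along c, traversed towards v. So z comes after p, which proves the claim.

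The paths py and π(z,y′) are disjoint. Indeed, for a common point w, the path π(s,w) would contain z. It would also be an initial part of π(s,y), which meets c only at p ≠ z.

In particular y′ ≠ y. If y′ came before y, then y′, y, z, p would appear in this cyclic order on ∂F. This is impossible, because two disjoint paths in the topological disc F cannot have alternating endpoints on its boundary. ∎

## 5. Computing all nearest points

The algorithm never evaluates angles. It stores θ as a pivot index together with the direction δ.

**Lemma 4.** *In O(n) time one can subdivide [0,Θ] into a sorted list of O(n) closed intervals I, each with a fixed pivot, and compute continuous maps $p_I:I\to P$ such that:*

1. *$p_I(\theta)=p(\theta)$ for all but finitely many θ ∈ I;*
2. *for every θ ∈ I, the point $p_I(\theta)$ lies on L(θ) and sees the pivot of I;*
3. *$p_I$ and $d_s\circ p_I$ are given by piecewise algebraic formulas in δ of constant size and degree.*

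*Proof.* **Step 1: the chords.** Let θ be regular. By Lemma 1(b) and regularity, a cell of $M_t$ whose base contains x has apex v. This cell is not flat, and it contains c(θ).

So the angular ranges of the non-flat cells of $M_t$ with apex $v_i$ subdivide $[\theta_{i-1},\theta_i]$. Their cyclic order around $v_i$ is the boundary order of their bases. One pass through $M_t$, distributing the cells to their apices, therefore gives all these intervals in sorted order. Also split at φ = 90° for each pivot that reaches this angle. There are O(n) intervals in total.

On each closed interval, we take c(θ) to be the intersection of the corresponding triangle with the ray from v in direction −δ. This extends the chord continuously to the irregular values in that interval.

Each map $p_I$ will be the Euclidean nearest point on this chord to a fixed point u, chosen so that

$$p_I(\theta)=p(\theta),\qquad d_s(p_I(\theta))=d_s(u)+|p_I(\theta)-u|$$

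for all but finitely many θ ∈ I. Such a map is continuous, so the second identity then holds on all of I, and properties 1–3 follow.

**Step 2: the points u.** On intervals with φ ≥ 90°, take u = v, by Lemma 2(a). Process the other intervals with left-turn pivots as follows.

```text
h := 1
for each such interval [a,b], in increasing order:
    while a < b:
        a' := the largest value in [a,b] such that Δ_h passes the
              test of Lemma 2(b) for all but finitely many θ in [a,a']
        if a' > a: output [a,a'], with u the apex of Δ_h
        if a' < b: h := h + 1
        a := a'
```

Within one interval, the test involves only two fixed triangles and the direction δ. It is a constant-size Boolean combination of polynomial inequalities of bounded degree. The values of θ that pass it form O(1) intervals and points, so each iteration takes O(1) time. Every output is correct by Lemma 2(b) and (1).

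The loop maintains the invariant

$$h\le j(\theta)\quad\text{for all }\theta\in\Lambda\text{ with }\theta>a .$$

To see this, suppose h is about to be increased. Then $\Delta_h$ fails the test throughout some interval (a′, a′+ε). For regular θ in that interval, Lemma 2(b) gives j(θ) ≠ h, and so j(θ) ≥ h+1. By Lemma 3, this inequality holds for all later θ ∈ Λ as well.

Consequently h never exceeds N. Each iteration either increases h or finishes an interval, so the loop takes O(n) time.

Right-turn pivots are handled by the mirror-image loop, with the cells numbered clockwise. Finally, merge the sorted lists. ∎

## 6. Proof of the theorem

Apply Lemma 4. Apply it again with s and t exchanged, obtaining intervals J and maps $q_J$ that describe the minimizer of $d_t$ on c̃(θ). Add the one-point interval I = {0} with $p_I(0)=s$ and pivot v₁. Likewise add J = {Θ} with $q_J(\Theta)=t$ and pivot $v_{k-1}$.

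A *candidate* is a pair

$$\bigl(p_I(\theta),\,q_J(\theta)\bigr)\qquad\text{with }\theta\in I\cap J .$$

Intersections I ∩ J consisting of a single point are included.

**The two points of a candidate see each other.** Both lie on L(θ), and each sees its pivot. The two pivots are equal or are joined by an edge of π(s,t) lying on L(θ). So the points lie in the same component of L(θ) ∩ P.

**If a sees b, some candidate (p,q) satisfies $d_s(p)\le d_s(a)$ and $d_t(q)\le d_t(b)$.** Define

$$A=\bigcup_I\{\theta\in I: d_s(p_I(\theta))\le d_s(a)\},\qquad
B=\bigcup_J\{\theta\in J: d_t(q_J(\theta))\le d_t(b)\}.$$

These sets are closed, with 0 ∈ A and Θ ∈ B. If π(s,a) meets c(θ), then $d_s(p(\theta))\le d_s(a)$, and similarly for t. So by Lemma 1(a) and property 1, the union A ∪ B contains all but finitely many points of [0,Θ]. Being closed, it is the whole interval. Since the interval is connected, A and B have a common point, which gives the required candidate.

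**A best candidate can be found in O(n) time.** Merging the two sorted lists yields the O(n) pairs (I,J) that intersect. For each pair, minimize the sum, or the maximum, of $d_s(p_I(\theta))$ and $d_t(q_J(\theta))$ over I ∩ J. The minimum exists by continuity. By property 3, finding it is a one-variable algebraic problem of constant size and degree, which takes O(1) time.

Return the best pair found. Its points see each other, and it is optimal because both objectives are nondecreasing in each distance. ∎

**Remark.** The candidates do not depend on the objective, and they realize every Pareto-optimal pair of travel distances. The proof therefore applies unchanged to any continuous objective that is nondecreasing in both distances and has a semialgebraic description of constant size and degree. This includes the variants with different speeds or initial offsets in [1, Corollary 1].
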